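\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\frob}{\mathrm F}
\DeclareMathOperator{\prob}{Prob}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Frobenius numbers on lines, product sets and primes]
{Expected Frobenius numbers on lines, product sets and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one random generator suffices for the limit law of the
Frobenius number, precisely when the remaining generators satisfy no short
linear relation. For four or more generators, two of them drawn from
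arbitrary dense sets suffice as well. The limit law and the asymptotic mean
value hold for vectors of primes in every dimension $n\ge3$, with a power
saving.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge 3$, and let $a\in\Z^n_{>0}$ be primitive, that is, $\gcd(a)=1$. Its
\emph{Frobenius number} is
\[
 \frob(a)=\max\bigl(\Z\setminus\{\langle a,z\rangle : z\in\Z^n_{\ge0}\}\bigr).
\]
Beyond this value every knapsack equation with coefficients $a_1,\dots,a_n$,
the \emph{generators}, has a non-negative integral solution. The monograph
\cite{RA} gives the history of the problem.

The size of $\frob(a)$ depends strongly on the arithmetic of $a$. It can be of
order $|a|_\infty^2$ (see \cite{EG}), while Aliev and Gruber \cite{AG} showed
that
\[
 X(a)=\frac{\frob(a)+a_1+\dots+a_n}{(a_1\cdots a_n)^{1/(n-1)}}
\]
always exceeds $(n-1)!^{1/(n-1)}$, and they identified its infimum. Arnold
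\cite{Ar} asked how $\frob(a)$ behaves for a typical vector. After work of
Bourgain and Sinai \cite{BS}, Aliev and Henk \cite[Theorem 1.1]{AH} obtained
\begin{equation}\label{eq:AH}
 \prob\bigl(\frob(a)/|a|_\infty^{n/(n-1)}\ge t\bigr)\ll t^{-2}
\end{equation}
for the uniform distribution on the primitive vectors in $[1,T]^n$. Implied
constants depend only on $n$, unless we say otherwise. Aliev, Henk and Hinrichs
\cite{AHH} deduced that the expectation of $X(a)$ is bounded.

The limit distribution was found by Marklof \cite{Ma}. Put $d=n-1$. Let $\LL$
be the space of lattices of determinant one in $\R^d$, and $\mu$ its invariant
probability measure. Let $\rho(\Lambda)$ be the least $r$ with
$\Lambda+r\Sigma=\R^d$, where $\Sigma=\{x\in\R^d_{\ge0}:\sum x_i\le1\}$. Then
$X(a)$ converges in distribution, as $T\to\infty$, to the law $\nu$ of $\rho$
under $\mu$. This law has unbounded support. Li \cite{Li} gave a rate of
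convergence and proved
\begin{equation}\label{eq:Li}
 \nu([t,\infty))\ll t^{-d}.
\end{equation}
Str\"ombergsson \cite{St} determined the tail asymptotically. In particular
$\nu$ has a finite mean $M_n$, and Ustinov \cite{Us1} showed that $M_3=8/\pi$.

It is natural to ask how much randomness this law really needs. Congruence
conditions on $a$ are treated by Heersink \cite{He}. One generator may be kept
fixed. For $n=3$ this is due to Ustinov \cite{Us1,Us2}, and in general it rests
on the equidistribution of Hecke points and of rational points on expanding
horospheres \cite{COU,EMSS,EHL}. See also \cite{BKL} for a recent connection
between Frobenius numbers and $\mathrm{SL}_2(\R)$-actions. For $n\ge4$ we know
of no limit theorem in which two or more of the generators are prescribed, and
we know of none for prime generators.

Here we prescribe all generators but one, and we determine exactly when the law
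survives. Suppose that $k\in\{1,2\}$ generators are random, of size about $T$,
and that the others form a fixed vector $b\in\Z_{>0}^{n-k}$ with $n-k\ge2$. The
relevant quantity is the normalized length of the shortest relation among the
fixed generators,
\begin{equation}\label{eq:Delta}
 \Delta_T(b)=\frac{\min\{\max_i b_i|z_i| : z\in\Z^{n-k}\setminus\{0\},\
 \langle b,z\rangle=0\}}{(T^k\,b_1\cdots b_{n-k})^{1/(n-1)}}.
\end{equation}
For a random variable $Y$ we use the Wasserstein distance
\[
 W(Y)=\sup\Bigl\{\Bigl|\E\,\varphi(Y)-\int\varphi\,d\nu\Bigr| :
 \varphi\colon\R\to\R\text{ is $1$-Lipschitz}\Bigr\}.
\]
It controls convergence in distribution, and $|\E Y-M_n|\le W(Y)$. Throughout,
$T$ is a positive integer and $\delta>0$ is a constant depending only on $n$.

\begin{theorem}\label{thm:one}
Let $n\ge3$, let $b\in\Z^{n-1}_{>0}$ be primitive, let $T\ge|b|_\infty$, and
let $s$ be uniformly distributed on $\{T+1,\dots,2T\}$.
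\begin{enumerate}
\item[(i)] If $\Delta_T(b)\ge2$, then $W(X(s,b))\ll\Delta_T(b)^{-\delta}$.
\item[(ii)] Along any sequence of such pairs $(b,T)$, the variable $X(s,b)$
converges in distribution to $\nu$ if and only if $\Delta_T(b)\to\infty$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the relative sizes of the $b_i$. If they are all of
order $T$, the criterion says that the shortest relation is long compared with
$T^{1/(n-1)}$. For example, let $b_i=N^{i-1}(N+1)^{n-1-i}$ and $T=|b|_\infty$.
The first non-zero coefficient of a relation is divisible by $N$, so
$\Delta_T(b)\gg N^{1/(n-1)}$. Thus one random number adjoined to this geometric
progression already produces Marklof's law. For $n=3$ and generators of
comparable size, part (i) reflects the classical equidistribution of Hecke
points. For $n\ge4$ the average in Theorem~\ref{thm:one} meets only about $T$
of the roughly $T^{n-2}$ Hecke points of the given level.

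The interval in Theorem~\ref{thm:one} cannot be replaced by an arbitrary dense
subset, since one could select the values of $s$ for which $X(s,b)$ is small.
With two random generators this obstruction disappears.

\begin{theorem}\label{thm:two}
Let $n\ge4$, let $b\in\Z_{>0}^{n-2}$ be primitive, let $T\ge|b|_\infty$, and
suppose that $\Delta_T(b)\ge2$. Let $A_1,A_2\subseteq\{T+1,\dots,2T\}$ be
arbitrary sets with $\#A_1\cdot\#A_2\ge T^2\Delta_T(b)^{-\delta}$. If $s$ is
uniformly distributed on $A_1\times A_2$, then
\[
 W(X(s,b))\ll\Delta_T(b)^{-\delta}.
\]
\end{theorem}

The same estimate, summed over $b$, gives the following.

\begin{corollary}\label{cor:main}
Let $n\ge3$, and let $A_1,\dots,A_n$ be sets of integers in $[T^{1-\delta},T]$
whose product contains at least $T^{n-\delta}$ primitive vectors. If $n=3$,
assume that $A_3$ consists of primes. Then $W(X(a))\ll T^{-\delta}$ for $a$
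chosen uniformly from these primitive vectors. In particular, for the set
$\mathcal P(T)$ of primitive vectors whose entries are primes in $(T/2,T]$, and
for large $T$,
\[
 \frac1{\#\mathcal P(T)}\sum_{p\in\mathcal P(T)}
 \frac{\frob(p)}{(p_1\cdots p_n)^{1/(n-1)}}=M_n+O(T^{-\delta}).
\]
\end{corollary}

Almost all primes up to $T$ exceed $T^{1-\delta}$, so Marklof's law also holds
for $n$ random primes up to $T$. It follows that the infimum of $X$ found in
\cite{AG} is already the infimum over vectors of primes. We have not optimized
$\delta$. We also leave open the case of a single prime generator with all the
others fixed. For $n=3$ this is a form of the problem on primes in Hecke orbits
studied by Sarnak and Ubis \cite{SU}.

The proofs rest on the following observation. Adding a combination of the fixed
generators to a random generator moves the associated lattice by a unipotent
matrix. As a result, our lattices form a grid of bounded mesh on a single closed
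horosphere, whose expansion is measured by $\Delta_T(b)$. Section~2 turns this
into an equidistribution theorem for the lattices themselves.
Theorems~\ref{thm:one} and~\ref{thm:two} and Corollary~\ref{cor:main} are
derived in Section~3.

\section{Sparse equidistribution of knapsack lattices}
We write $|\cdot|$ for the maximum norm of a vector and for the Euclidean
operator norm of a matrix. We write $\lambda(\Lambda)$ for the least norm of a
non-zero vector of $\Lambda$. The constants $\kappa_i\in(0,1/2]$ and $C$ depend
only on $n$, and $C$ may change from line to line.

Let $G=\mathrm{SL}_d(\R)$ carry the right invariant Riemannian metric given by
the Hilbert--Schmidt norm on its Lie algebra. For a function $f$ on $\LL$ put
\[
 \|f\|=\sup|f|+\sup_{h\ne1,\ \Lambda}\frac{|f(h\Lambda)-f(\Lambda)|}{\dist(h,1)}.
\]
Then $\|f_1f_2\|\le\|f_1\|\|f_2\|$ and $\|f\circ h\|\le|h|^d\|f\|$. Our only
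input from dynamics is the decay of matrix coefficients: for all $h\in G$,
\begin{equation}\label{eq:mix}
 \bigl|\mu\bigl((f_1\circ h)f_2\bigr)-\mu(f_1)\mu(f_2)\bigr|
 \ll|h|^{-\kappa_0}\|f_1\|\|f_2\|.
\end{equation}
See \cite[\S3]{KM2} for smooth functions. The form \eqref{eq:mix} follows on
convolving $f_1$ and $f_2$ with a bump function whose width is a small negative
power of $|h|$; compare \cite[Appendix]{KM1}.

For a primitive vector $a$, the lattice
\[
 L(a)=\{z\in\Z^d: a_1z_1+\dots+a_dz_d\equiv0 \bmod a_n\}
\]
has determinant $a_n$. Kannan's formula \cite{Ka} (see also \cite{AG}) reads
\begin{equation}\label{eq:kannan}
 X(a)=\rho\bigl((a_1\cdots a_n)^{-1/d}\diag(a_1,\dots,a_d)L(a)\bigr).
\end{equation}

Now let $k\in\{1,2\}$ and $l=d-k\ge1$. Fix $b=(b',q)\in\Z_{>0}^{l+1}$, where
$b'=(b_1,\dots,b_l)$ and $|b'|\le T$. In this section $q$ may exceed $T$ and
$b$ need not be primitive. Put
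\[
 g=\gcd(b),\qquad P=(T^kb_1\cdots b_l\,q)^{1/d},\qquad\Delta=\Delta_T(b).
\]
For $s\in\Z^k$ with $\gcd(s,g)=1$ the lattice
\[
 \Lambda_s=P^{-1}\diag(T,\dots,T,b_1,\dots,b_l)\,L(s,b)\in\LL
\]
depends only on $s$ modulo $q$. A \emph{class} is a set
$\CC=\{s\in(\Z/q\Z)^k: s\equiv s^0\bmod g\}$ with $\gcd(s^0,g)=1$. If $b$ is
primitive, the only class is $(\Z/q\Z)^k$.

\begin{theorem}\label{thm:lattices}
Let $\Delta\ge1$, let $\CC$ be a class, and let $f\colon\LL\to\R$ satisfy
$\mu(f)=0$. If $k=1$, let $\omega$ be an additive character of $\Z/q\Z$. If
$k=2$, let $\omega(s)=\alpha(s_1)\beta(s_2)$ with arbitrary functions
$\alpha,\beta$ on $\Z/q\Z$ of modulus at most one. Then
\[
 \bigl|\E_{s\in\CC}\,\omega(s)f(\Lambda_s)\bigr|\ll g\,\Delta^{-\kappa_2}\|f\|.
\]
\end{theorem}

We first describe the position of the lattices $\Lambda_s$ in $\LL$. Write
points of $\R^d$ as $(v,w)\in\R^k\times\R^l$. Let $U$ be the abelian group of
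all maps
\[
 u(Y)\colon(v,w)\mapsto(v,w+Yv),\qquad Y\in\R^{l\times k}.
\]
For $M\in\Z^{l\times k}$, the map $(z,z')\mapsto(z,z'+Mz)$ carries $L(s,b)$
onto $L(s-M^\intercal b',b)$. With $B=T^{-1}\diag(b_1,\dots,b_l)$ this gives
\begin{equation}\label{eq:move}
 u(BM)\Lambda_s=\Lambda_{s-M^\intercal b'}.
\end{equation}
Let $Q=B\,[0,1)^{l\times k}$. The entries of all matrices in $Q$ lie in
$[0,1)$. Let $\sigma$ be the law of $u(Y)\Lambda_s$, where $s\in\CC$ and
$Y\in Q$ are uniform and independent. If $M$ is uniform modulo $q$, then
$s^0-M^\intercal b'$ is uniform on $\CC$. So by \eqref{eq:move}, $\sigma$ is
also the law of $u(Y)\Lambda_{s^0}$ with $Y$ uniform on the period box $qQ$.
Hence $\sigma$ is $U$-invariant.

All the lattices $u(Y)\Lambda_s$ meet $\{0\}\times\R^l$ in the same lattice,
\[
 \Lambda'=\{P^{-1}(b_1z_1,\dots,b_lz_l):z\in\Z^{l+1},\ \langle b,z\rangle=0\}.
\]
A relation $z$ satisfies $q|z_{l+1}|\le l\max_{i\le l}b_i|z_i|$, and the
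projection of the relations to $\Z^l$ has index $q/g$. Therefore
\begin{equation}\label{eq:fixed}
 \Delta/l\le\lambda(\Lambda')\le\Delta,\qquad\det\Lambda'=g^{-1}(P/T)^k.
\end{equation}
These lattices also share their projection to $\R^k$, which is contained in
$(T/P)\Z^k$. Let $v\ne0$ lie in this projection, and let $\Lambda$ have law
$\sigma$. The fibre $\{w:(v,w)\in\Lambda\}$ is a coset of $\Lambda'$. By
$U$-invariance, this coset is uniformly distributed on $\R^l/\Lambda'$.

Put $c_r=\diag(r^{-l}I_k,\,r^kI_l)\in G$.

\begin{lemma}\label{lem:short}
If $1\le r^k\le\Delta$ and $\varepsilon>0$, then
$\sigma\{\Lambda:\lambda(c_r^{-1}\Lambda)\le\varepsilon\}\ll g\,\varepsilon^d$.
Moreover,
\begin{equation}\label{eq:short}
 \prob_{s\in\CC}\bigl(\lambda(\Lambda_s)\le\varepsilon\bigr)\ll g\,\varepsilon^d.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\varepsilon<1/l$. The first event requires a non-zero vector
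$(v,w)\in\Lambda$ with $|v|\le\varepsilon r^{-l}$ and
$|w|\le\varepsilon r^k<\Delta/l$. By \eqref{eq:fixed} we have $v\ne0$, so there
are at most $(3\varepsilon r^{-l}P/T)^k$ possible $v$. For each of them, the
fibre contains a suitable $w$ with probability at most
$(2\varepsilon r^k)^l/\det\Lambda'$. The product of these two numbers is
$\ll g\varepsilon^d$. For \eqref{eq:short} take $r=1$ and note that
$\lambda(u(Y)\Lambda_s)\le3\lambda(\Lambda_s)$ for $Y\in Q$.
\end{proof}

The next lemma uses Margulis' thickening argument, as in \cite{KM1}.

\begin{lemma}\label{lem:horo}
If $\Delta\ge1$, then $|\sigma(f)-\mu(f)|\ll g\,\Delta^{-\kappa_1}\|f\|$ for
every $f$.
\end{lemma}

\begin{proof}
Let $c=c_r$ with $r^k=\Delta$, so that $|c|=\Delta$. Let $\Lambda$ be a random
lattice such that $c\Lambda$ has law $\sigma$. Since $c$ normalizes $U$, the
law of $\Lambda$ is $U$-invariant.

Let $V\subset G$ be the group of block upper triangular matrices.
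Multiplication $V\times U\to G$ is a diffeomorphism near the identity. Hence
for small $\eta>0$ we can choose random elements $p\in V$ and $u\in U$ within
distance $\eta$ of the identity, independent of each other and of $\Lambda$,
such that $pu$ has a density $\theta$ on $G$ of $C^1$-norm $\ll\eta^{-C}$.
Conjugation by $c$ enlarges no entry of $p-1$, so $\dist(cpc^{-1},1)\ll\eta$.
Thus
\[
 \sigma(f)=\E f(cu\Lambda)=\E f(cpu\Lambda)+O(\eta\|f\|).
\]
Given $\Lambda$, and with Haar measure suitably normalized, the lattice
$pu\Lambda$ has the $\mu$-density
\[
 \theta_\Lambda(\tilde\Lambda)=\sum_{h\in G:\ h\Lambda=\tilde\Lambda}\theta(h).
\]
If $\lambda(\Lambda)>\eta$, then $\Lambda=h_0\Z^d$ with
$|h_0|,|h_0^{-1}|\ll\eta^{-C}$. The stabilizer $h_0\mathrm{SL}_d(\Z)h_0^{-1}$
then has $\ll\eta^{-C}$ elements in a fixed bounded set. So the sum has
$\ll\eta^{-C}$ non-zero terms, and $\|\theta_\Lambda\|\ll\eta^{-C}$. For these
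$\Lambda$ we apply \eqref{eq:mix} to $\mu((f\circ c)\theta_\Lambda)$, and for
the others we use Lemma~\ref{lem:short}. We obtain
\[
 |\sigma(f)-\mu(f)|\ll\bigl(\eta+g\eta^d+\eta^{-C}\Delta^{-\kappa_0}\bigr)\|f\|.
\]
Now let $\eta$ be a small constant times $\Delta^{-\kappa_0/(C+1)}$.
\end{proof}

The mesh of our grid need not tend to zero, so Lemma~\ref{lem:horo} does not
apply to the lattices $\Lambda_s$ directly. We get around this by van der
Corput's method, which Venkatesh \cite{Ve} introduced into sparse
equidistribution; see also \cite{Mc}. For $k=2$ we combine it with the usual
box norm inequality.

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
Assume $\|f\|\le1$. For $m\in\Z^l$ let $\tilde m=(\lfloor T/b_i\rfloor m_i)_i$
and $\tau(m)=\langle b',\tilde m\rangle$. Let $u_m$ be the element $u(Y)$ for
which $Y$ has first column $B\tilde m$ and no other non-zero column. If $k=2$,
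define $u'_m$ in the same way with the second column. Since
$\frac12<\lfloor T/b_i\rfloor b_i/T\le1$, these matrices have norm
$\asymp1+|m|$. By \eqref{eq:move}, $u_m$ replaces $s_1$ by $s_1-\tau(m)$, and
$u'_m$ replaces $s_2$ by $s_2-\tau(m)$. Both shifts preserve $\CC$.

Let $H$ be a positive integer, and let $m,m_*$ be independent and uniform on
$\{1,\dots,H\}^l$. Then
\begin{equation}\label{eq:avg}
 \E\,(1+|m-m_*|)^{-\kappa_0}\ll H^{-\kappa_0}.
\end{equation}
Denote the average in the theorem by $S$.

For $k=1$, shifting $s$ gives
$S=\E_s\,\omega(s)\,\E_m\,\omega(-\tau(m))f(u_m\Lambda_s)$. Hence
$|S|^2\le\E_s\Phi(\Lambda_s)$, where
\[
 \Phi=\bigl|\E_m\,\omega(-\tau(m))\,f\circ u_m\bigr|^2.
\]
By \eqref{eq:mix} and \eqref{eq:avg} we have $\mu(\Phi)\ll H^{-\kappa_0}$.

For $k=2$, let $m'$ be uniform on $\{1,\dots,H'\}^l$, where
$H'=\lceil H^{1+4d/\kappa_0}\rceil$. Then
\[
 S=\E_s\,\E_{m,m'}\,\alpha(s_1-\tau(m))\,\beta(s_2-\tau(m'))\,
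 f(u_mu'_{m'}\Lambda_s).
\]
The Cauchy--Schwarz inequality in $(s,m')$ removes $\beta$. A second
application, in $(s,m,m_*)$, removes $\alpha$. This gives
$|S|^4\le\E_s\Phi(\Lambda_s)$, where
\[
 \Phi=\E_{m,m_*}\bigl(\E_{m'}\,f_{m,m_*}\circ u'_{m'}\bigr)^2,\qquad
 f_{m,m_*}=(f\circ u_m)(f\circ u_{m_*}).
\]
We have $|f_{m,m_*}|\le1$ and $\|f_{m,m_*}\|\ll H^{2d}$. Applying
\eqref{eq:mix} and \eqref{eq:avg}, first in $m'$ and then in $m$, we find
\[
 \mu(\Phi)=\E_{m,m_*}\,\mu(f_{m,m_*})^2+O\bigl(H^{4d}H'^{-\kappa_0}\bigr)
 \ll H^{-\kappa_0}.
\]

In both cases $\Phi\ge0$ and $\|\Phi\|\ll H^C$. Since $U$ is abelian, we also
have
\[
 |\Phi(u(Y)\Lambda)-\Phi(\Lambda)|\ll|Y|,
\]
with a constant that does not depend on $H$. Let $0<\eta\le1$. In the
definition of $\sigma$, the event $Y\in\eta Q$ has probability $\eta^{kl}$. So
positivity and Lemma~\ref{lem:horo} give
\[
 \E_s\Phi(\Lambda_s)\le\eta^{-kl}\sigma(\Phi)+O(\eta)
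 \ll\eta^{-kl}\bigl(H^{-\kappa_0}+gH^C\Delta^{-\kappa_1}\bigr)+\eta.
\]
With $H=\lceil\Delta^{\kappa_1/(C+1)}\rceil$ and $\eta=H^{-\kappa_0/(kl+1)}$
the right-hand side is $\ll g\eta$, which proves the theorem.
\end{proof}

For $n=3$ and two random generators we would have $l=0$, and the two commuting
shifts are not available. If the modulus is prime, multiplicative characters
can take their place. The argument follows the pattern of Sarnak's deduction of
M\"obius disjointness from Chowla's conjecture \cite{Sa}.

\begin{proposition}\label{prop:three}
Let $n=3$, let $q$ be prime, and put $\Gamma_x=q^{-1/2}L(x,1,q)$. If
$f\colon\LL\to\R$ satisfies $\mu(f)=0$, and $|\alpha|,|\beta|\le1$, then
\[
 \bigl|\E_{s_1,s_2\in(\Z/q\Z)^\times}\,\alpha(s_1)\beta(s_2)
 f(\Gamma_{s_1/s_2})\bigr|\ll q^{-\kappa_3}\|f\|.
\]
\end{proposition}

\begin{proof}
Assume $\|f\|\le1$. Convolution on $(\Z/q\Z)^\times$ is diagonalized by the
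Dirichlet characters $\chi$. So it suffices to bound
$S_\chi=\E_{x\bmod q}\,\chi(x)f(\Gamma_x)$ by a negative power of $q$.

The $\Gamma_x$ are the lattices $\Lambda_x$ for $k=1$, $T=1$ and $b=(1,q)$, and
here $\Delta=\sqrt q$. Thus Theorem~\ref{thm:lattices} settles the principal
character. Let $\chi$ be non-principal, and let $H=\lfloor q^{1/42}\rfloor$. By
\eqref{eq:move},
\[
 S_\chi=\E_x\,\E_{1\le m\le H}\,\chi(x-m)f(u(m)\Gamma_x).
\]
By \eqref{eq:short}, all but a proportion $O(H^{-2})$ of the $\Gamma_x$ have
the form $h\Z^2$ with $h\in G$ and $|h|\ll H$. Sort these $h$ into $O(H^{20})$
groups according to their entries, up to an error $H^{-4}$. Choose one matrix
$h_j$ from each group. If $h$ is in the group of $h_j$, then
$hh_j^{-1}=1+O(H^{-3})$, and so
\[
 f(u(m)h\Z^2)=f(u(m)h_j\Z^2)+O(H^{-1})\qquad(1\le m\le H).
\]
With $c_{j,m}=f(u(m)h_j\Z^2)$ it follows that
\[
 |S_\chi|\ll H^{-1}+\Bigl(\sum_j\E_x\bigl|\E_m\,c_{j,m}\,\chi(x-m)\bigr|^{42}
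 \Bigr)^{1/42}.
\]
Expand the power. If some value occurs exactly once among $m_1,\dots,m_{42}$,
Weil's bound \cite[Theorem 11.23]{IK} gives
\[
 \E_x\prod_{i\le21}\chi(x-m_i)\prod_{i>21}\overline\chi(x-m_i)\ll q^{-1/2}.
\]
There are only $O(H^{21})$ other tuples. Hence the sum over $j$ is
$\ll H^{20}(q^{-1/2}+H^{-21})\ll H^{-1}$, and $S_\chi\ll H^{-1/42}$.
\end{proof}

\section{Proof of Theorems \ref{thm:one} and \ref{thm:two} and Corollary
\ref{cor:main}}
The notation of Section~2 remains in force, and from now on also $q\le T$. The
covering radius $\rho(\Lambda)$ is comparable to the last successive minimum of
$\Lambda$. Together with Minkowski's second theorem this gives
\begin{equation}\label{eq:rho}
 \lambda(\Lambda)^{-1/(d-1)}\ll\rho(\Lambda)\ll\lambda(\Lambda)^{-(d-1)},\qquad
 \rho(h\Lambda)\ll|h|\,\rho(\Lambda).
\end{equation}
For $h$ near the identity, $h\Sigma$ lies in a translate of
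$(1+O(\dist(h,1)))\Sigma$. Hence, for all $h\in G$,
\begin{equation}\label{eq:loglip}
 |\log\rho(h\Lambda)-\log\rho(\Lambda)|\ll\dist(h,1).
\end{equation}
For $s$ with positive entries, \eqref{eq:kannan} becomes
$X(s,b)=\rho(h_s\Lambda_s)$, where
\[
 h_s=(s_1\cdots s_k/T^k)^{-1/d}\diag(s_1/T,\dots,s_k/T,1,\dots,1).
\]

\begin{proposition}\label{prop:count}
Let $\Delta\ge1$ and $K\ge1$, and let $S\subseteq[T/K,T]^k$ be a set of integer
points. If $k=1$, assume that $S$ is an interval and $g=1$. If $k=2$, assume
that $S$ is a product of two sets. Then for every $1$-Lipschitz function
$\varphi$,
\[
 \Bigl|\sum_{s\in S,\ \gcd(s,g)=1}\bigl(\varphi(X(s,b))-\nu(\varphi)\bigr)\Bigr|
 \ll g\,K^d\,T^k\,\Delta^{-\kappa_4}.
\]
The same holds, with $g$ replaced by $1$ and $\Delta$ by $q$, if $n=3$, $k=2$,
$b=q$ is a prime, and no coordinate of a point of $S$ is divisible by $q$.
\end{proposition}

\begin{proof}
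We first show that for all such sets $S$ and all real $f$ with $\mu(f)=0$,
\begin{equation}\label{eq:sum}
 \Bigl|\sum_{s\in S,\ \gcd(s,g)=1}f(\Lambda_s)\Bigr|
 \ll g\,T^k\Delta^{-\kappa_2/2}\|f\|.
\end{equation}
For $k=2$, each residue modulo $q$ occurs at most $2T/q$ times in either factor
of $S$. We apply Theorem~\ref{thm:lattices} with these multiplicities, divided
by $2T/q$, as $\alpha$ and $\beta$. Then we sum over the classes.

For $k=1$, split $S$ into at most $2T/q$ intervals $J$ of length at most $q$.
Convolve the indicator function of $J$ on $\Z/q\Z$ with the uniform measure on
$\{0,\dots,\lceil\eta q\rceil-1\}$. This changes at most $2\eta q$ of its
values. By Cauchy--Schwarz and Parseval, the absolute values of the Fourier
coefficients of the convolution have sum at most $\eta^{-1/2}$. So
Theorem~\ref{thm:lattices} bounds the sum over $J$ by
$O(q(\eta+\eta^{-1/2}\Delta^{-\kappa_2})\|f\|)$. The choice
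$\eta=\Delta^{-\kappa_2}$ gives \eqref{eq:sum}.

Next we truncate. We may assume $\varphi(0)=0$. For $R\ge1$ put
$f=\varphi(\min(\rho,R))$, so that $\|f\|\ll R$ by \eqref{eq:loglip}. By
\eqref{eq:short} and \eqref{eq:rho}, the number of admissible $s\in[1,T]^k$
with $\rho(\Lambda_s)>t$ is $\ll gT^kt^{-d/(d-1)}$. Since $|h_s|\le K$,
replacing $\varphi(X(s,b))$ by $f(h_s\Lambda_s)$ changes our sum by
\[
 \ll gT^k\int_R^\infty(t/K)^{-d/(d-1)}\,dt\ll gT^kK^2R^{-1/(d-1)}.
\]
By \eqref{eq:Li}, replacing $\nu(\varphi)$ by $\mu(f)$ costs no more.

Finally, cut $[T/K,T]^k$ into $N^k$ equal boxes, where $N=\lceil R^2\rceil$.
Choose a point $s^*$ in each box. Within the box we have
$\dist(h_sh_{s^*}^{-1},1)\ll K/N$, and so
$f(h_s\Lambda_s)=f(h_{s^*}\Lambda_s)+O(RK/N)$. The part of $S$ in the box is
again an interval or a product. We apply \eqref{eq:sum} to it, with the
function $f\circ h_{s^*}-\mu(f)$, whose norm is $\ll K^dR$. Altogether the sum
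in the proposition is
\[
 \ll gK^dT^k\bigl(R^{-1/(d-1)}+R^5\Delta^{-\kappa_2/2}\bigr),
\]
and we take $R=\Delta^{\kappa_2/12}$.

In the last case of the proposition, \eqref{eq:kannan} gives
$X(s,q)=\rho(h_s\Gamma_{s_1/s_2})$. Proposition~\ref{prop:three} yields the
analogue of \eqref{eq:sum}. The quotient of two uniform units modulo $q$ is a
uniform unit, so \eqref{eq:short} for the lattices $\Gamma_x$ yields the tail
bound. The rest of the argument is unchanged.
\end{proof}

Theorem~\ref{thm:one}(i) and Theorem~\ref{thm:two} follow from
Proposition~\ref{prop:count}, applied with $2T$ in place of $T$ and with $K=2$.
Indeed $\Delta_{2T}(b)\ge\Delta_T(b)/2\ge1$, and any $\delta\le\kappa_4/2$ will
do.

\begin{remark}
Proposition~\ref{prop:count} also covers intervals of length
$T\Delta^{-\delta}$ in Theorem~\ref{thm:one}(i). Moreover, \eqref{eq:fixed} and
Minkowski's theorem give $T/P\ll\Delta^{-1/2}$. Hence the bounds of
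Theorems~\ref{thm:one}(i) and~\ref{thm:two} remain true with
$\frob(a)/(a_1\cdots a_n)^{1/d}$ in place of $X(a)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:one}(ii)]
Sufficiency follows from (i). For necessity, suppose that $X(s,b)$ converges in
distribution to $\nu$ along a sequence on which $\Delta$ is bounded. Implied
constants may now depend on the sequence.

We have $k=g=1$ and $l=d-1$. The matrices $h_s^{\pm1}$ are bounded, so
$X(s,b)\asymp\rho(u(Y)\Lambda_s)$ for all $Y\in Q$. Each residue of $s$ modulo
$q$ has probability at least $1/(2q)$. Hence
\begin{equation}\label{eq:lower}
 \prob(X(s,b)\ge t)\ge\tfrac12\,\sigma\{\rho\ge Ct\}.
\end{equation}

Let $\lambda_1\le\dots\le\lambda_l$ be the successive minima of $\Lambda'$, and
let $D=\det\Lambda'=P/T$. By \eqref{eq:fixed}, $\lambda_1$ is bounded. If
$\lambda_1\to0$ on a subsequence, then $X(s,b)\to\infty$ there by
\eqref{eq:rho}, which is impossible. So we may pass to a subsequence on which
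the $j$ largest minima tend to infinity and the others are $\asymp1$, where
$0\le j\le d-2$.

If $j=0$, then $D\asymp1$. A vector of $\Lambda_s$ outside
$\{0\}\times\Lambda'$ has its first coordinate in $D^{-1}\Z\setminus\{0\}$, so
$\lambda(\Lambda_s)\gg1$. Then $X(s,b)$ is bounded, whereas $\nu$ has unbounded
support.

Thus $j\ge1$ and $D\to\infty$. By Mahler's transference theorem
\cite[Chapter VIII]{Ca}, the $i$-th minimum of the dual lattice of $\Lambda'$
is $\asymp1/\lambda_{l+1-i}$. So this dual contains independent vectors
$e_1,\dots,e_j$ with $|e_i|\to0$ and $|e_1|\cdots|e_j|\asymp1/D$.

A lattice with law $\sigma$ has the form
$\Lambda=\Z\,(1/D,w)+\{0\}\times\Lambda'$, with $w$ uniform on $\R^l/\Lambda'$.
The numbers $\xi_i=\langle w,e_i\rangle$ are independent and uniform modulo
one. For $m\in\Z^j$ and $m_0\in\Z$, the vector
\[
 \Bigl(D\bigl(m_0-\langle m,\xi\rangle\bigr),\ \sum_i m_ie_i\Bigr)
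\]
belongs to the dual of $\Lambda$. Fix a small $\varepsilon>0$ and put
$N_i=\lfloor\varepsilon/(j|e_i|)\rfloor$. Far enough along the sequence,
$N_1\cdots N_j\asymp\varepsilon^jD$. For $m\in\prod_i\{1,\dots,N_i\}$, let
$E_m$ be the event that $\langle m,\xi\rangle$ is within $\varepsilon/D$ of an
integer. On $E_m$ the dual of $\Lambda$ has a non-zero vector of norm at most
$\varepsilon$. Then $\Lambda$ lies on parallel hyperplanes at distance
$\gg1/\varepsilon$, and $\rho(\Lambda)\gg1/\varepsilon$.

We claim that the union of the $E_m$ has probability $\gg\varepsilon^{j+1}$.
If $j\ge2$, a proportion of at least $2-\pi^2/6$ of the vectors $m$ are
primitive. No two of these are parallel, so their events are pairwise
independent. Each has probability $2\varepsilon/D$, and the sum $S$ of these
probabilities is $\asymp\varepsilon^{j+1}$. The union has probability at least
$S-S^2/2$, as required. If $j=1$, the union contains the intervals of radius
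$\varepsilon/(DN_1)$ around the $\gg N_1^2$ reduced fractions modulo one with
denominator at most $N_1$. These intervals are disjoint, because
$\varepsilon N_1/D\asymp\varepsilon^2$ is small. Their total length is
$\gg\varepsilon^2$, and the claim follows.

By \eqref{eq:lower} and the assumed convergence,
$\nu([t,\infty))\gg t^{-(j+1)}\ge t^{-(d-1)}$ for all large $t$. This
contradicts \eqref{eq:Li}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Put
\[
 \gamma=\frac1{4d^2},\qquad\gamma'=\frac{\gamma\kappa_4}2,\qquad
 \delta=\frac{\gamma'}{3(d+2)},\qquad K=T^\delta.
\]
Write a primitive vector $a\in[T/K,T]^n$ as $(s,b)$ with $s\in\Z^2$. For
$n\ge4$ call it \emph{exceptional} if $\Delta_T(b)<T^\gamma$ or
$\gcd(b)>T^{\gamma'}$. For $n=3$ call it exceptional if $a_3$ divides $a_1$ or
$a_2$.

There are $O(T^{n-\gamma'})$ exceptional vectors. For $n=3$ their number is at
most $2KT^2$. For $n\ge4$ the vector $b$ has $d-1\ge2$ entries, so the
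proportion of $b\in[1,T]^{d-1}$ with $\gcd(b)>T^{\gamma'}$ is
$O(T^{-\gamma'})$. If $\Delta_T(b)<T^\gamma$, then $b$ has a relation $z$ with
$|z|\le KT^{\gamma+1/d}\le T^{2\gamma+1/d}$. There are $O(T^{1-1/(2d)})$ such
$z$, and each is a relation for a proportion at most $1/T$ of the vectors $b$.

Let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$. For $a\in[T/K,T]^n$ we have
$X(a)\ll K^2(1+|\frob(a)|/|a|_\infty^{n/d})$. So \eqref{eq:AH} gives
$\sum_a(1+X(a))^{3/2}\ll K^3T^n$. By H\"older's inequality, the exceptional
vectors contribute $O(K^2T^{n-\gamma'/3})$ to
\[
 \sum_{a\in A_1\times\dots\times A_n,\ \gcd(a)=1}
 \bigl(\varphi(X(a))-\nu(\varphi)\bigr).
\]
For the other vectors we fix $b$ and apply Proposition~\ref{prop:count} to
$A_1\times A_2$, after removing the multiples of $a_3$ if $n=3$. Summed over
$b$, they contribute $O(K^dT^{n-\gamma'})$. Dividing by the number of primitive
vectors, which is at least $T^{n-\delta}$, we obtain
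\[
 W(X(a))\ll T^{(d+1)\delta-\gamma'/3}=T^{-\delta}.
\]
For the last assertion, note that $\#\mathcal P(T)\gg(T/\log T)^n$, and that
$(p_1+\dots+p_n)/(p_1\cdots p_n)^{1/d}\ll T^{-1/d}$ on $\mathcal P(T)$.
\end{proof}

\end{document}
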